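\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{TheoremA}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title[Universal fluctuation theorems on periodic graphs]{Random walks on periodic graphs: classification of the universal fluctuation theorems}
\author{Claude}
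\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faggionato and Silvestri determined the quasi 1d lattices with two--way edges on which the position of a Markov random walk obeys the Gallavotti--Cohen symmetry for all jump rates. We solve this problem for every finite strongly connected oriented graph, every vector--valued additive functional of the jumps and all holding time laws. The symmetry holds either for all rates or only on a Lebesgue null set. The first case occurs exactly when the functional is equivalent to the odd part of the flow under a generalized time reversal, and we list all such reversals. We also characterize the jump probabilities for which the symmetry holds at all time scales. Finally, we show that a non--resonant current of a Markov walk is symmetric only when it is entropic, and we answer a question of Barato and Chetrite by a resonant example.
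\end{abstract}

\maketitle

\section{Introduction}

A molecular motor advancing along a filament is commonly modeled by a continuous time random walk on a periodic graph. The vertices in one period represent the states of the motor, and the observed quantity is the displacement $J_t$. One asks whether the large deviation rate function of $J_t/t$ satisfies the Gallavotti--Cohen symmetry (shortly, GC symmetry)
\begin{equation}\label{GCI}
I(\vartheta)=I(-\vartheta)-\D\cdot\vartheta
\end{equation}
for some $\D$. This identity is known for the entropy production \cite{LS} and for the vector of all cycle currents \cite{AG,FD}. The displacement usually carries only part of this information, so its symmetry is a separate matter. Since the rates of a real motor are not finely tuned, the main question is whether the symmetry is \emph{universal}, that is, valid for all rates.

Lacoste, Lau and Mallick \cite{LLM} found \eqref{GCI} for walks on $\bbZ$ with rates of period two. Faggionato and Silvestri \cite[Theorem 5]{FS} then treated \emph{quasi 1d lattices}, which are chains of copies of a finite graph $G$ joined at two marked vertices $\underline v,\overline v$. They proved that \eqref{GCI} is universal if $G$ has a unique self--avoiding path from $\underline v$ to $\overline v$, and that it fails for almost all rates otherwise. Their theorem has four hypotheses: the lattice is one dimensional, consecutive cells meet at a single vertex, every edge can be crossed in both directions, and the walk is Markov. In \cite{FS2} they extended the positive half to general holding times. For general currents on two--way graphs, Barato, Chetrite, Hinrichsen and Mukamel \cite{BCHM} found symmetric examples with tuned rates, and Barato and Chetrite \cite{BC} gave a necessary condition for the symmetry of the whole characteristic polynomial of the tilted generator. It was left open in \cite{BC} whether that condition is also necessary for the symmetry of the top eigenvalue, which is the property equivalent to \eqref{GCI}.

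We remove all four hypotheses. Theorem \ref{main} gives a necessary and sufficient condition for universality on an arbitrary periodic graph, and shows that the symmetry fails for almost all rates when the condition is violated. The condition involves an involution of the edges which acts as a time reversal, and Theorem \ref{structure} describes all these involutions. On two--way graphs the answer reduces to a dimension count (Corollary \ref{twoway}). With one--way edges new universal models appear, even among quasi 1d lattices (Corollary \ref{necklace} and Example \ref{oneway}).

Two further theorems concern the non--universal case. Theorem \ref{cycles} identifies the jump probabilities for which the symmetry does not depend on the holding times. Theorem \ref{fixed} determines all the symmetric Markov rates when the increments avoid finitely many resonances, and its last assertion answers the question of \cite{BC} in the negative. We do not obtain a description of all the symmetric rates for resonant increments, and the order of resonance required in Theorem \ref{fixed} is shown to be optimal only up to a factor $4$.

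We end with some comments on the methods. The proof in \cite{FS} relies on regeneration at the marked vertices, which is not available here. Instead we vary the time scales of the vertices with the jump probabilities frozen. This leaves $\D$ unchanged and turns the symmetry of one eigenvalue into polynomial identities between cycle weights. Unique factorization then yields a linear symmetry of the cone of nonnegative circulations, and the action on its facets yields the involution. Several ingredients come from earlier work. The cycle expansion of the determinant is used for fluctuation theorems in \cite{AG,BCHM,BC}. Reversing a path while keeping its excursions in their original direction is an idea of \cite{FS}. The role of cycles with the same vertex set was brought out by Jia, Jiang and Qian \cite{JJQ}. Theorem \ref{structure} is close in spirit to the results on cycle and matching preserving bijections in \cite{T,BLP}, and our box reversals resemble the transpositions along a cut which preserve principal minors \cite{HL,CGGR}. Our proof does not use those results.

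\section{Random walks on periodic graphs}\label{model}

Let $H=(V,E)$ be a finite, strongly connected oriented graph with $E\neq\emptyset$. Loops and multiple edges are allowed. We write $e^-$ and $e^+$ for the tail and the head of an edge $e$. Each edge has an \emph{increment} $d(e)\in\bbR^m$, and no antisymmetry is assumed. We suppose that distinct edges with the same tail and the same head have distinct increments. This is no restriction, since otherwise one merges the edges and adds their rates.

\begin{Definition}
Fix a probability measure $\psi_x$ on $(0,\infty)$ for each $x\in V$. Given rates $r\in(0,\infty)^E$, put
\[
r(x):=\sum_{e:\,e^-=x}r(e),\qquad p(e):=r(e)/r(e^-).
\]
The walk $X$ waits at $x$ for a time distributed as $\tau_x/r(x)$, where $\tau_x$ has law $\psi_x$, and then crosses an edge $e$ with tail $x$ with probability $p(e)$. All these choices are independent. We call $J_t$ the sum of the increments of the edges crossed up to time $t$.
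\end{Definition}

The walk is called \emph{Markov} when every $\psi_x$ is exponential with mean one. In general we assume nothing about the moments of $\psi_x$. If $d$ takes values in $\bbZ^m$, then $(X_t,J_t)$ is a walk on a periodic graph with vertex set $V\times\bbZ^m$, and every periodic graph with finite, strongly connected quotient arises in this way. We set
\[
\La(k):=\limsup_{t\to\infty}\frac1t\log\bbE\, e^{k\cdot J_t},\qquad k\in\bbR^m.
\]
By Lemma \ref{formula} below, $\La$ is finite and does not depend on the starting point.

\begin{Definition}
The \emph{GC symmetry holds with vector $\D\in\bbR^m$} if
\begin{equation}\label{GC}
\La(k)=\La(-\D-k)\qquad\text{for all }k\in\bbR^m.
\end{equation}
We denote by $\cR$ the set of $r\in(0,\infty)^E$ for which this happens for some $\D$.
\end{Definition}

Whenever $J_t/t$ satisfies a large deviation principle with a good convex rate function $I$, the functions $I$ and $\La$ are Legendre transforms of each other \cite[Theorem 4.5.10]{DZ}, so \eqref{GC} is equivalent to \eqref{GCI}. For Markov walks this is always the case, by the G\"artner--Ellis theorem. Indeed, $\La(k)$ is then the Perron eigenvalue of the tilted generator, whose entries are $\sum_{e:x\to y}r(e)e^{k\cdot d(e)}-r(x)\delta_{xy}$.

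\begin{Example}\label{quasi}
For the quasi 1d lattice built from $(G,\underline v,\overline v)$, let $H$ be $G$ with $\underline v$ and $\overline v$ identified. Let $d(e)$ be $+1$ if $e$ ends at $\overline v$, $-1$ if $e$ starts at $\overline v$, and $0$ otherwise. Then $J_t$ is the index of the current cell, and it differs by at most one from the skeleton process of \cite{FS}.
\end{Example}

A \emph{cycle} $\g$ is a nonempty closed oriented path without repeated vertices. We identify it with its set of edges and with the indicator function of this set, and we write $V(\g)$ for its vertex set. For a path or a cycle $\omega$, we write $r(\omega)$ and $p(\omega)$ for the products, and $d(\omega)$ for the sum, over its edges. Let $\cZ\subset\bbR^E$ be the space of \emph{circulations}, that is, of functions whose inflow equals their outflow at each vertex. We put
\[
d(z):=\sum_e z(e)d(e)\quad(z\in\cZ),\qquad U:=d(\cZ)\subset\bbR^m.
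\]
We use three standard facts. Nonnegative circulations are nonnegative combinations of cycles. In a strongly connected graph the cycles span $\cZ$. A function on $E$ is orthogonal to $\cZ$ if and only if it is a gradient $\phi(e^+)-\phi(e^-)$.

\begin{Definition}
A \emph{reversal} is an involution $e\mapsto e^*$ of $E$ such that, for each cycle $\g$, the set $\g^*:=\{e^*:e\in\g\}$ is a cycle with $V(\g^*)=V(\g)$. It acts on $\cZ$ by $z^*(e):=z(e^*)$, and we set $\cZ^\pm:=\{z\in\cZ:z^*=\pm z\}$. We call $d$ \emph{complete} if there is a reversal such that
\begin{equation}\label{complete}
\{z\in\cZ:d(z)=0\}=\cZ^+.
\end{equation}
\end{Definition}

Thus $d$ is complete when, on circulations, $d(z)$ and the net flow $z-z^*$ determine each other linearly.

\section{Main results}

\subsection{Universality of the GC symmetry}

\begin{TheoremA}\label{main}
Let $H$, $d$ and $(\psi_x)_{x\in V}$ be arbitrary.
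\begin{itemize}
\item[(i)] If $d$ is complete, then $\cR=(0,\infty)^E$. More precisely, for every $r$ there is $\D$ such that
\begin{equation}\label{entropic}
\D\cdot d(\g)=\log\frac{r(\g)}{r(\g^*)}\qquad\text{for all cycles }\g,
\end{equation}
and the GC symmetry holds with this vector.
\item[(ii)] If $d$ is not complete, then $\cR$ has zero Lebesgue measure.
\end{itemize}
\end{TheoremA}

The proof is given in Section \ref{secmain}.

\begin{Remark}
For Markov walks with increments in $\bbZ^m$, identity \eqref{GC} is a first order statement about $r$ and the positive variables $e^{k_i},e^{\D_i}$. By the Tarski--Seidenberg theorem $\cR$ is semialgebraic. In case (ii) it therefore lies in the zero set of a nonzero polynomial, and the symmetry fails on an open dense set.

In (ii) it matters that the time scales $r(x)$ vary. Discrete time walks form a null set in our parametrization, and they can behave differently \cite{FS2}.
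\end{Remark}

To make the condition explicit, we introduce two kinds of \emph{elementary} involutions.
\begin{itemize}
\item A \emph{swap} exchanges two edges with the same tail and the same head, and fixes all other edges.
\item Let $V$ be partitioned into at least two \emph{boxes} $B_i$, each with an \emph{entrance} $y_i\in B_i$ and an \emph{exit} $x_i\in B_i$, possibly equal. Suppose that for $i\ne j$ every edge from $B_i$ to $B_j$ goes from $x_i$ to $y_j$. A \emph{box reversal} is an involution which fixes the edges inside the boxes and, for $i\neq j$, maps the edges from $B_i$ to $B_j$ onto those from $B_j$ to $B_i$.
\end{itemize}
The \emph{support} of an involution is the set of edges that it does not fix.

\begin{TheoremA}\label{structure}
An involution of $E$ is a reversal if and only if it is a product of swaps and box reversals with pairwise disjoint supports.
\end{TheoremA}

We call $(H,d)$ \emph{two--way} if the edges come in pairs $\{e,e^{-1}\}$ of opposite orientation with $d(e^{-1})=-d(e)$. These pairs are the edges of an unoriented graph. Recall that two distinct unoriented edges belong to the same \emph{block} when they lie on a common unoriented cycle. The cycle rank $b(B)$ of a block $B$ is its number of edges, minus its number of vertices, plus one. We call a block \emph{active} if it contains a cycle with nonzero increment.

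\begin{Corollary}\label{twoway}
If $(H,d)$ is two--way, then $d$ is complete if and only if
\[
\sum_{B\text{ active}}b(B)=\dim U.
\]
\end{Corollary}

In Example \ref{quasi} we have $\dim U=1$, and the cycles with nonzero increment come from the self--avoiding paths between $\underline v$ and $\overline v$. For two--way $G$ the corollary asks that this path be unique. We recover \cite[Theorem 5]{FS}, now with both halves valid for all holding time laws. As another example, take the nearest neighbor walk on $\bbZ^m$ with rates of period $L_i$ in direction $i$. All blocks are active and the sum equals $(m-1)L_1\cdots L_m+1$. So the symmetry is universal exactly when $m=1$ or all the periods equal one.

\begin{Corollary}\label{necklace}
Let $\dim U=1$. Then $d$ is complete if and only if there are a partition $B_1,\dots,B_n$ of $V$ with $n\ge1$, vertices $x_i,y_i\in B_i$, and $2n$ distinct edges
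\[
e_i:x_i\to y_{i+1},\qquad f_i:x_{i+1}\to y_i\qquad(i\in\bbZ/n\bbZ)
\]
with the following two properties. Every other edge has both endpoints in the same set $B_i$, and for some $a\in\bbR^m\setminus\{0\}$ one has $d(z)=\big(z(e_1)-z(f_1)\big)a$ on $\cZ$. In this case $\D\cdot a=\sum_i\log\big(r(e_i)/r(f_i)\big)$.
\end{Corollary}

Theorem \ref{structure} and its corollaries are proved in Section \ref{secstructure}.

\begin{Example}\label{oneway}
With one--way edges, uniqueness of the crossing path is neither necessary nor sufficient. Take any strongly connected graph with two marked vertices $x,y$, and form $G$ by adding $\underline v,\overline v$ and the four edges $\underline v\to y$, $\overline v\to y$, $x\to\underline v$, $x\to\overline v$. There may be many paths from $\underline v$ to $\overline v$, yet Corollary \ref{necklace} applies with $n=2$. On the other hand, let $G$ be the oriented cycle $\underline v\to x\to\overline v\to y\to\underline v$. There is one path in each direction, but the two paths visit different vertices, so $d$ is not complete.
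\end{Example}

\subsection{Fixed jump probabilities}

For $S\subset V$ and $a\in\bbR^m$ define the polynomial
\[
W_{S,a}(r):=\sum_{\g:\ V(\g)=S,\ d(\g)=a}r(\g).
\]

\begin{TheoremA}\label{cycles}
Fix the laws $\psi_x$ and the jump probabilities $p$. The following are equivalent:
\begin{itemize}
\item[(i)] the vectors $(r(x))_{x\in V}$ for which the GC symmetry holds do not form a Lebesgue null set;
\item[(ii)] the GC symmetry holds for all $(r(x))_{x\in V}$ and all holding time laws;
\item[(iii)] there is $\D\in\bbR^m$ such that
\begin{equation}\label{CI}
W_{S,a}(p)=e^{\D\cdot a}\,W_{S,-a}(p)\qquad\text{for all }S\subset V,\ a\in\bbR^m.
\end{equation}
\end{itemize}
In this case \eqref{GC} holds with the same $\D$. Moreover, for the walk started at any $x\in V$, and for all $t\geq0$ and $a\in\bbR^m$,
\begin{equation}\label{finite}
\bbP_x(X_t=x,\ J_t=a)=e^{\D\cdot a}\,\bbP_x(X_t=x,\ J_t=-a).
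\end{equation}
\end{TheoremA}

The proof is given in Section \ref{seccycles}. Since $W_{S,a}(r)=W_{S,a}(p)\prod_{x\in S}r(x)$, we may replace $p$ by $r$ in \eqref{CI}.

\begin{Remark}
For quasi 1d lattices, \cite[Theorem 2]{FS2} gives the sufficient condition that all self--avoiding paths from $\underline v$ to $\overline v$ have the same ratio of forward to backward weight. Condition \eqref{CI} is strictly weaker. Let $G$ be the complete two--way graph on $\{\underline v,x,y,\overline v\}$ without the edges between $\underline v$ and $\overline v$. Give rate $2$ to the edge $x\to y$ and rate $1$ to all others. The four paths have ratios $1,1,2,\frac12$, but \eqref{CI} holds with $\D=0$.
\end{Remark}

\subsection{Fixed rates}

Consider a reversal such that $d(z^*)=-d(z)$ on $\cZ$. The basic example is $e^*=e^{-1}$ on a two--way graph. There \eqref{entropic} says that the current is \emph{entropic}: $\D\cdot J_t$ equals the entropy production up to a bounded term. A \emph{resonance of order $N$} is a nonzero $z\in\cZ^-\cap\bbZ^E$ with $\max_e|z(e)|\le N$ and $d(z)=0$.

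\begin{TheoremA}\label{fixed}
Suppose that the walk is Markov, that $d(z^*)=-d(z)$ on $\cZ$ for a given reversal, and that there is no resonance of order $4|V|$. Then, for every $r$ and $\D$, the GC symmetry holds with vector $\D$ if and only if \eqref{entropic} holds. In particular, $\{\log r:r\in\cR\}$ is a linear subspace of $\bbR^E$ of codimension $\dim\cZ^--\dim U$.

For each value $|V|\ge4$, the statement becomes false if $4|V|$ is replaced by $|V|-1$.
\end{TheoremA}

For given $H$, the absence of resonances excludes only finitely many proper linear subspaces of odd increments. The proof is given in Section \ref{secfixed}.

\section{Proof of Theorem \ref{cycles} (cycle criterion)}\label{seccycles}

\subsection{Preliminaries}
Given weights $w\in(0,\infty)^E$, let $A_{xy}:=\sum_{e:x\to y}w(e)$. The Leibniz formula gives
\begin{equation}\label{det}
\det\big(\diag(t)-A\big)=\sum_{\cC}(-1)^{|\cC|}\prod_{\g\in\cC}w(\g)\prod_{x\notin V(\cC)}t_x,
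\end{equation}
where $\cC$ ranges over the families of vertex--disjoint cycles. The spectral radius satisfies
\begin{equation}\label{radius}
\rho(A)^{|\g|}\ge w(\g)\qquad\text{for every cycle }\g.
\end{equation}
Put $P(k)_{xy}:=\sum_{e:x\to y}p(e)e^{k\cdot d(e)}$. By \eqref{det}, for any $u\in\bbR^V$ the principal minors and the spectrum of $\diag(u)P(k)$ depend on $k$ only through the numbers
\[
W_S(k):=\sum_aW_{S,a}(p)e^{k\cdot a},\qquad S\subset V.
\]
Let $L_x(s):=\bbE e^{-s\tau_x}\in(0,\infty]$ and $B(k,s):=\diag\big(L_x(s/r(x))\big)P(k)$. We set $\rho(B(k,s))=\infty$ if some entry is infinite.

\begin{Lemma}\label{formula}
For all $k$ one has $\La(k)=\inf\{s\in\bbR:\rho(B(k,s))<1\}\in\bbR$.
\end{Lemma}

\begin{proof}
Let $g(t):=\bbE_o\,e^{k\cdot J_t}$ for a starting point $o$. Summing over the number of jumps,
\[
\int_0^\infty e^{-st}g(t)\,dt=\sum_{n\ge0}\sum_{y\in V}\big(B(k,s)^n\big)_{oy}\ \bbE\int_0^{\tau_y/r(y)}e^{-st}\,dt.
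\]
By irreducibility, for $s\neq0$ this is finite exactly when $\rho(B(k,s))<1$. The radius is nonincreasing in $s$, and tends to $\infty$ and to $0$ as $s\to-\infty$ and $s\to\infty$. So the infimum in the statement is finite, and it is the abscissa of convergence of the integral.

Choose $\varepsilon>0$ such that every holding time exceeds $\varepsilon$ with probability at least $1/2$. It follows that, given the past up to time $t$, the expected number of jumps in $(t,t+1]$ is bounded by a constant. By Jensen's inequality there is $c>0$ with $g(t+h)\ge c\,g(t)$ for all $t\geq0$ and $h\in[0,1]$. Hence convergence of the integral forces $e^{-st}g(t)$ to be bounded, and conversely the integral converges for $s>\La(k)$. The abscissa is therefore $\La(k)$.
\end{proof}

For $s\ge0$ the radius $\rho(B(k,s))$ is continuous in $(k,s,r)$ and strictly decreasing in $s$. Hence $\La_+:=\max(\La,0)$ is continuous in $(k,r)$, and
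\begin{equation}\label{body}
\{k:\La_+(k)=0\}=\{k:\rho(P(k))\le1\}=:C.
\end{equation}
The key point is that $C$ depends only on $p$. For $k\notin C$, $\La(k)$ is the unique $s>0$ with $\rho(B(k,s))=1$. It is a real analytic function of $(r(x))_{x\in V}$, by the implicit function theorem and the simplicity of the Perron eigenvalue.

\subsection{Sufficiency of \eqref{CI}}
Condition \eqref{CI} means that $W_S(k)=W_S(-\D-k)$ for all $S$ and $k$. Lemma \ref{formula} then gives \eqref{GC} for all holding times. So (iii) implies (ii), and clearly (ii) implies (i).

For a closed path $\omega$ based at $x$, let $n_y(\omega)$ be its number of steps with tail $y$. For small $u$,
\[
\sum_\omega p(\omega)e^{k\cdot d(\omega)}\prod_yu_y^{n_y(\omega)}=\big[(\mathrm{Id}-\diag(u)P(k))^{-1}\big]_{xx}.
\]
The right side is a ratio of principal minors, so it is invariant under $k\mapsto-\D-k$. Comparing coefficients, for each prescribed vector $(n_y)_{y\in V}$ the total weight $p(\omega)$ of the closed paths with increment $a$ is $e^{\D\cdot a}$ times that of the closed paths with increment $-a$. The probability that the path followed up to time $t$ is exactly $\omega$ equals $p(\omega)$ times a factor depending only on $x$, $t$ and $(n_y(\omega))_{y\in V}$. This proves \eqref{finite}.

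\subsection{Necessity of \eqref{CI}}
Let $\cR_+\supset\cR$ be the set of rates for which $\La_+(k)=\La_+(-\D-k)$ for some $\D$ and all $k$. It is the projection of a closed subset of $(0,\infty)^E\times\bbR^m$, hence it is $\sigma$--compact. The next lemma shows that (i) implies (iii).

\begin{Lemma}\label{section}
Fix $p$. If the set of $(r(x))_{x\in V}$ such that $r\in\cR_+$ has positive measure, then \eqref{CI} holds for some $\D$.
\end{Lemma}

\begin{proof}
We may assume $U\ne\{0\}$, since otherwise \eqref{CI} is trivial.

We first show that one vector $\D$ serves the whole set. Let $\D$ and $\D'$ be symmetry vectors at two of its points. By \eqref{body}, $C=-\D-C=-\D'-C$. As $0\in C$, we get $j(\D-\D')\in C$ for all $j\in\bbZ$. By \eqref{radius}, $\D-\D'$ is orthogonal to $U$. The functions $W_S$, and hence $\La$, are invariant under translations orthogonal to $U$. So $\D$ can replace $\D'$.

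By \eqref{radius}, the open set $\bbR^m\setminus C$ is nonempty. Fix $k\notin C$ and put $k':=-\D-k\notin C$. The functions $\La(k)$ and $\La(k')$ of $(r(x))_{x\in V}$ are real analytic and agree on a set of positive measure, so they agree everywhere. Each $L_x$ is a bijection from $(0,\infty)$ to $(0,1)$. Given $u\in(0,1)^V$, we can thus choose the time scales so that $L_x(1/r(x))=u_x$ for all $x$. Since $\La(k)=1$ implies $\La(k')=1$, we obtain
\begin{equation}\label{transfer}
\rho\big(\diag(u)P(k)\big)=1\ \Longrightarrow\ \rho\big(\diag(u)P(k')\big)=1,\qquad u\in(0,1)^V.
\end{equation}

Fix $x\in V$ and consider the power series with nonnegative coefficients
\[
F(u;k):=\sum_\omega p(\omega)e^{k\cdot d(\omega)}\prod_{y\ne x}u_y^{n_y(\omega)},
\]
where $\omega$ ranges over the paths which start at $x$ and end at their first return to $x$. By Perron--Frobenius theory, $\diag(u)P(k)$ has spectral radius one if and only if its principal submatrix without $x$ has radius less than one and $u_xF(u;k)=1$. This holds when all the $u_y$ equal $\rho(P(k))^{-1}\in(0,1)$. It continues to hold for all nearby $(u_y)_{y\ne x}$, provided we put $u_x:=1/F(u;k)\in(0,1)$. By \eqref{transfer}, the series $F(\cdot\,;k)$ and $F(\cdot\,;k')$ converge and agree on a nonempty open set of positive vectors. Hence their coefficients agree.

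For $S\ni x$, the coefficient of $\prod_{y\in S\setminus\{x\}}u_y$ in $F(\cdot\,;k)$ is $W_S(k)$. So $W_S(k)=W_S(-\D-k)$ for all $S$ and all $k$ in a nonempty open set. Linear independence of exponentials gives \eqref{CI}.
\end{proof}

\section{Proof of Theorem \ref{main} (universality)}\label{secmain}

\subsection{Proof of Item (i)}
Assume \eqref{complete}. The linear form $z\mapsto\sum_e(z(e)-z^*(e))\log r(e)$ on $\cZ$ vanishes on the kernel of $d$. Hence it equals $\D\cdot d(z)$ for some $\D$, which is \eqref{entropic}. Since $\g+\g^*\in\cZ^+$, we have $d(\g^*)=-d(\g)$. So $\g\mapsto\g^*$ is a bijection between the cycles appearing in $W_{S,a}$ and those appearing in $W_{S,-a}$, and \eqref{CI} follows from \eqref{entropic}. Theorem \ref{cycles} concludes the proof.

\subsection{Proof of Item (ii)}
Suppose that $\cR$ is not null, so that $\cR_+$ has positive measure. The map $r\mapsto(p,(r(x))_{x\in V})$ is a diffeomorphism onto a product of open simplices and half--lines. By Fubini's theorem and Lemma \ref{section}, for all $r$ in a set of positive measure there is $\D(r)$ with
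\begin{equation}\label{CIr}
W_{S,a}(r)=e^{\D(r)\cdot a}\,W_{S,-a}(r)\qquad\text{for all }S,a.
\end{equation}
We deduce that $d$ is complete.

Let $\cS$ be the set of pairs $(S,a)$ with $a\ne0$ and $W_{S,a}\not\equiv0$. By \eqref{CIr}, $\cS$ is invariant under $a\mapsto-a$. For an irreducible real polynomial $f$ in the variables $r(e)$, put
\[
n_f(S,a):=\ord_fW_{S,a}-\ord_fW_{S,-a},\qquad(S,a)\in\cS,
\]
where $\ord_f$ is the multiplicity of the factor $f$. Each $W_{S,a}$ has degree at most one in each variable, so $n_f$ takes values in $\{-1,0,1\}$.

\begin{Lemma}\label{linear}
For each $f$ there is a linear form $\ell_f$ on $U$ such that $n_f(S,a)=\ell_f(a)$ on $\cS$.
\end{Lemma}

\begin{proof}
Let $(S_i,a_i)\in\cS$ and $\sum_ic_ia_i=0$ with $c_i\in\bbR$. By \eqref{CIr}, the real analytic function $\sum_ic_i\log(W_{S_i,a_i}/W_{S_i,-a_i})$ vanishes on a set of positive measure, hence on $(0,\infty)^E$. Up to a constant it equals $\sum_f\beta_f\log|f|$, where $f$ ranges over pairwise non--proportional irreducible factors and $\beta_f:=\sum_ic_in_f(S_i,a_i)$. Differentiate with respect to a variable which occurs in a given factor $f_0$, and clear denominators. Then $f_0$ divides $\beta_{f_0}(\partial f_0)\prod_{f\ne f_0}f$, so $\beta_{f_0}=0$. Thus $n_{f_0}$ respects all linear relations among the increments of cycles, and these increments span $U$.
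\end{proof}

\begin{Lemma}\label{monomial}
If $\ell_f\ne0$, then $f$ is a multiple of a single variable $r(e)$.
\end{Lemma}

\begin{proof}
Put $h:=\ell_f\circ d$, a linear form on $\cZ$ with values in $\{-1,0,1\}$ on cycles. Let $E_f$ be the set of edges whose variables occur in $f$. We identify squarefree monomials with sets of edges.

Let $\g$ be a cycle with $h(\g)=1$. Then $W_{V(\g),d(\g)}=fg$ for a polynomial $g$. The factors $f$ and $g$ have no variable in common, so the monomials of $fg$ are exactly the products of a monomial of $f$ and a monomial of $g$. This gives:
\begin{itemize}
\item[(a)] If $h(\g)=1$, then $\g\cap E_f$ is a monomial of $f$. For every monomial $q$ of $f$, the set $(\g\setminus E_f)\cup q$ is a cycle with the same vertex set and the same increment as $\g$.
\end{itemize}
A cycle with $h=-1$ has the same vertex set as some cycle with $h=1$, by the symmetry of $\cS$. Hence (a) implies:
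\begin{itemize}
\item[(b)] Every cycle with $h\ne0$ passes through the head of every edge of $E_f$.
\end{itemize}

Fix $\g$ with $h(\g)=1$ and let $n:=|\g|$. Suppose that $f$ has more than one monomial. Then (a) gives a cycle $\g'\ne\g$ with $V(\g')=V(\g)$, $h(\g')=1$ and $\g'\setminus E_f=\g\setminus E_f$. For $e\in\g'$, let $\g_e$ be the cycle formed by $e$ and the arc of $\g$ from $e^+$ to $e^-$. The sum of these arcs is a circulation supported on $\g$, so
\begin{equation}\label{winding}
\sum_{e\in\g'}\g_e=\g'+j\g,
\end{equation}
where $jn$ is the total length of the arcs.

Call $e\in\g'$ \emph{aligned} if the edge $\hat e\in\g$ with the same tail as $e$ also has the same head. Let $b$ be the number of aligned edges. The arc of an aligned edge has length $n-1$, so $jn\ge b(n-1)$. If $e$ is not aligned, then $\hat e\notin\g'$, so $\hat e\in E_f$. Since $\g_e$ misses the head of $\hat e$, (b) gives $h(\g_e)=0$. Applying $h$ to \eqref{winding}, we find
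\[
1+j=\sum_{e\text{ aligned}}h(\g_e)\le b.
\]
Thus $(b-1)n\ge b(n-1)$. This forces $b=n$, $j=n-1$, and $h(\g_e)=1$ for every $e\in\g'$.

Take $e\in\g'\setminus\g$. Then $e,\hat e\in E_f$, and $\g_e$ is $\g$ with $\hat e$ replaced by $e$. By (a) applied to $\g_e$, the set $\g_e\cap E_f$ is a monomial of $f$. By (a) applied to $\g$, it follows that $d(\g_e)=d(\g)$. So the distinct edges $e$ and $\hat e$ have the same tail, head and increment, which we excluded. Hence $f$ is a monomial. Being irreducible, it is a multiple of one variable.
\end{proof}

Define the linear map $\ell:U\to\bbR^E$ by $\ell(a)(e):=\ell_{r(e)}(a)$. By the two lemmas, for $(S,a)\in\cS$ the ratio $W_{S,a}/W_{S,-a}$ is a constant times $\prod_er(e)^{\ell(a)(e)}$. Comparing monomials, we see that the linear map
\[
\sigma z:=z-\ell(d(z)),\qquad z\in\cZ,
\]
sends every cycle to a cycle with the same vertex set and the opposite increment. (Cycles with zero increment are fixed.) Hence $\sigma$ maps $\cZ$ to itself, preserves nonnegativity, and satisfies $d\circ\sigma=-d$. It follows that $\sigma^2=\mathrm{Id}$, and that $\sigma z=z$ if and only if $d(z)=0$. The next lemma therefore provides a reversal satisfying \eqref{complete}, and ends the proof of Theorem \ref{main}.

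\begin{Lemma}
There is an involution $e\mapsto e^*$ of $E$ with $(\sigma z)(e)=z(e^*)$ for all $z\in\cZ$ and $e\in E$.
\end{Lemma}

\begin{proof}
Call $e$ \emph{moved} if $(\sigma z)(e)\ne z(e)$ for some $z\in\cZ$. If $e$ is not moved, we set $e^*:=e$.

Let $e$ be moved. As $\sigma$ is an involution on the cycles, there is a cycle $\g$ with $e\in\g$ and $e\notin\sigma\g$. The cycle $\sigma\g$ visits both endpoints of $e$, so $H$ remains strongly connected when $e$ is deleted. Consequently, the cycles avoiding $e$ span the hyperplane $\{z\in\cZ:z(e)=0\}$, and their sum $z^e$ is positive on $E\setminus\{e\}$.

Suppose that $\sigma z^e$ is positive on all edges. Then $\sigma z^e-\varepsilon\sigma\g\ge0$ for small $\varepsilon>0$. Applying $\sigma$ gives $z^e-\varepsilon\g\ge0$, which is false at $e$. So $\sigma z^e$ vanishes at some edge $e^*$. The linear form $z\mapsto(\sigma z)(e^*)$ then vanishes on every cycle avoiding $e$, hence it is a multiple of $z\mapsto z(e)$. Both forms are nonzero and take values in $\{0,1\}$ on cycles, so they are equal. Since $\sigma^2=\mathrm{Id}$,
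\[
(\sigma z)(e^*)=z(e)\quad\text{and}\quad(\sigma z)(e)=z(e^*)\qquad\text{for all }z\in\cZ.
\]
In particular, $e^*$ is moved. The circulation $z^{e^*}$ vanishes only at $e^*$, so $e^*$ is the only edge satisfying these identities. They are symmetric in $e$ and $e^*$, whence $(e^*)^*=e$.
\end{proof}

\section{Proof of Theorem \ref{structure} and of its corollaries (reversals)}\label{secstructure}

\subsection{Proof of Theorem \ref{structure}}
A swap is clearly a reversal. Consider a box reversal. A cycle contained in one box is fixed. Any other cycle enters each box at most once, so it consists of paths from entrance to exit in distinct boxes, linked by edges of the support. The images of these edges link the same paths in the opposite cyclic order. So box reversals are reversals. A product of reversals with disjoint supports is an involution, hence again a reversal.

For the converse we use the following observation.

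\begin{Lemma}\label{cut}
Let $D$ be a set of edges with common tail $x$, and let $D'\subset E$ satisfy $|\g\cap D|=|\g\cap D'|$ for all cycles $\g$. Then there is a set $A\subset V$ containing $x$ such that the edges leaving $A$ are those of $D\setminus D'$, and the edges entering $A$ are those of $D'\setminus D$. If instead $D$ has common head $x$, the same holds with ``leaving'' and ``entering'' exchanged.
\end{Lemma}

\begin{proof}
The function $\one_{D'}-\one_D$ is orthogonal to $\cZ$, so it is the gradient of an integer--valued $\phi$ with $\phi(x)=1$. The function $\phi$ can decrease only along edges with tail $x$, and only by one. A self--avoiding path from $x$ to $y$ has at most one such edge, so $\phi(y)\ge0$. A self--avoiding path from $y$ to $x$ has none, so $\phi(y)\le1$. Thus $\phi=\one_A$. The second case follows by inverting all orientations.
\end{proof}

Fix a reversal. We proceed in three steps.

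\smallskip\noindent\emph{Step 1: the swaps.}
Apply Lemma \ref{cut} to the set $D$ of all edges with tail $x$ and to $D'=D^*$. The hypothesis holds because $V(\g^*)=V(\g)$. Do the same for the set of all edges with head $y$. We get sets $A_x\ni x$ and $A'_y\ni y$ such that
\begin{align*}
e\text{ leaves }A_x&\iff e^-=x\ne(e^*)^-\iff e^*\text{ enters }A_x,\\
e\text{ enters }A'_y&\iff e^+=y\ne(e^*)^+\iff e^*\text{ leaves }A'_y.
\end{align*}
Suppose that $e$ and $e^*$ have the same tail but different heads. Then $e$ enters $A'_{e^+}$ and $e^*$ leaves it, which is impossible for edges with the same tail. In the same way, they cannot have the same head and different tails. So either $e$ and $e^*$ have the same tail and head, or both their tails and their heads differ. In the first case $e$ is fixed or belongs to a swap. In the second case we call $e$ \emph{transversal}.

\smallskip\noindent\emph{Step 2: the boxes.}
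The \emph{node} of a transversal edge $e$ is the pair $\nu(e):=(e^-,(e^*)^+)$. For a node $\nu=(x,y)$, let $D_\nu$ be the set of transversal edges with node $\nu$. We claim that a cycle $\g$ which contains an edge $e\in D_\nu$ also contains an edge of $D_\nu^*$.

Write $A:=A_x$ and $A':=A'_y$. The edge $e$ leaves both sets and $e^*$ enters both, so $x,y\in A\cap A'$. The cycle $\g$ can leave $A$ only from $x$, and it can enter $A'$ only at $y$. Hence it enters $A$ exactly once, by an edge $g$, and it enters $A'$ exactly once, by an edge $g'$. Follow $\g$ starting from $e^+$. The head of $g'$ is $y\in A$, so $g$ comes no later than $g'$. Therefore
\begin{equation}\label{inclusion}
V(\g)\cap A'\subset A.
\end{equation}
Suppose that $g\ne g'$. Then both endpoints of $g$ lie outside $A'$, so $g^*$ neither enters nor leaves $A'$. But $g^*$ leaves $A$, so its tail is $x\in A'$ and its head lies in $A'\setminus A$. Since $g^*\in\g^*$ and $V(\g^*)=V(\g)$, this contradicts \eqref{inclusion}. Hence $g=g'$. Now $g$ is transversal, $g$ has head $y$, and $g^*$ has tail $x$. Thus $g^*\in D_\nu$, and the claim is proved.

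Applying the claim also to $\g^*$, we see that a cycle meets $D_\nu$ if and only if it meets $D_\nu^*$. It meets each set at most once, since $D_\nu$ has a common tail and $D_\nu^*$ a common head. The two sets are disjoint, by transversality. By Lemma \ref{cut} there is a set $B_\nu$ whose leaving edges are exactly $D_\nu$ and whose entering edges are exactly $D_\nu^*$. It contains both coordinates of $\nu$, which we now call $x_\nu$ and $y_\nu$. A transversal edge $e$ goes from $x_{\nu(e)}$ to $y_{\nu(e^*)}$. It leaves $B_{\nu(e)}$, enters $B_{\nu(e^*)}$, and crosses the boundary of no other set $B_\nu$.

\smallskip\noindent\emph{Step 3: the partitions.}
Declare $\nu(e)$ and $\nu(e^*)$ adjacent for each transversal $e$. Let $K$ be a connected component of the resulting graph on the nodes. The function $\sum_{\nu\in K}\one_{B_\nu}$ has zero gradient, so it is constant. We show that the constant is one.

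Fix $\kappa\in K$, and call a node $\nu\ne\kappa$ \emph{external} if $x_\nu,y_\nu\notin B_\kappa$. If $\nu$ is adjacent to $\kappa$, there are an edge $x_\kappa\to y_\nu$ leaving $B_\kappa$ and an edge $x_\nu\to y_\kappa$ entering it. So $\nu$ is external. If $\nu$ is external and $\mu\ne\kappa$ is adjacent to $\nu$, there are edges $x_\nu\to y_\mu$ and $x_\mu\to y_\nu$ which do not cross the boundary of $B_\kappa$. So $\mu$ is external. Hence every node of $K\setminus\{\kappa\}$ is external. As $\kappa$ was arbitrary, each $x_\nu$ with $\nu\in K$ lies in exactly one of the sets $B_\kappa$, $\kappa\in K$.

These sets therefore partition $V$. The edges joining different sets are exactly the transversal edges with node in $K$. On them the involution acts as a box reversal, with entrances $y_\nu$ and exits $x_\nu$. Different components give disjoint supports, and together with the swaps they account for all the edges that are not fixed. \qed

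\subsection{Proof of Corollary \ref{twoway}}
Let $\iota$ be the involution which maps $e$ to $e^{-1}$ on the active blocks and fixes the other edges. Every cycle lies in one block, so $\iota$ is a reversal and $d\circ\iota=-d$ on $\cZ$. For this reversal $d$ vanishes on $\cZ^+$, while $\cZ^-$ is the usual flow space of the union of the active blocks, of dimension $\sum_{B\text{ active}}b(B)$. Hence $\iota$ satisfies \eqref{complete} if and only if this sum equals $\dim U$.

Conversely, let a reversal satisfy \eqref{complete}. The circulation $\one_{\{e,e^{-1}\}}$ has zero increment, so it is invariant and $e^*\in\{e,e^{-1}\}$. If $\g$ is an orientation of an unoriented cycle, then $\g^*$ is one of the two orientations of that cycle. So on each block the reversal either fixes all edges or inverts all edges. By \eqref{complete}, a block of the first kind is not active, and a block of the second kind is active unless it is a bridge. On a bridge $z(e)=z(e^{-1})$ for all $z\in\cZ$. The reversal thus acts on $\cZ$ as $\iota$ does, and $\iota$ satisfies \eqref{complete}. \qed

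\subsection{Proof of Corollary \ref{necklace}}
Suppose that the structure in the statement is given. Exchanging $e_i$ with $f_i$ for all $i$ is a swap if $n=1$ and a box reversal if $n\ge2$. By conservation of the flow at each $B_i$, the difference $z(e_i)-z(f_i)$ does not depend on $i$ for $z\in\cZ$. This gives \eqref{complete}, and \eqref{entropic} gives the value of $\D\cdot a$.

Conversely, assume \eqref{complete}, so that $\dim\cZ^-=\dim U=1$. Factor the reversal as in Theorem \ref{structure}. Since the supports are disjoint, $\cZ^-$ is the direct sum of the corresponding spaces for the factors. So all factors but one act trivially on $\cZ$, and we may assume that the reversal is elementary. A swap gives the structure with $n=1$.

For a box reversal, let $K$ be the connected unoriented graph whose vertices are the boxes and whose edges are the pairs $\{e,e^*\}$ in the support. By strong connectivity, each box contains a path from its entrance to its exit. So every cycle of $K$ lifts to a cycle of $H$, and $\cZ^-$ is isomorphic to the flow space of $K$. Hence $K$ has exactly one cycle. Merge each box on this cycle with the boxes in the trees attached to it. We obtain the required partition, with $\cZ^+=\{z\in\cZ:z(e_1)=z(f_1)\}$. By \eqref{complete}, $d$ has the stated form. \qed

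\section{Proof of Theorem \ref{fixed} (non--resonant currents)}\label{secfixed}

\subsection{The equivalence}
If \eqref{entropic} holds, then so does \eqref{CI}, and Theorem \ref{cycles} gives the symmetry. For the converse, given $\xi\in\bbR^E$, let $\Phi(\xi)$ be the Perron eigenvalue of the matrix
\[
M(\xi)_{xy}:=\sum_{e:x\to y}r(e)e^{\xi(e)-\xi(e^*)}-r(x)\delta_{xy}.
\]
The function $\Phi$ is real analytic. In the expansion \eqref{det} of $\chi(\xi,s):=\det(s-M(\xi))$, a cycle $\g$ has weight $r(\g)e^{\langle\xi,\g-\g^*\rangle}$. Put $\xi_k(e):=k\cdot d(e)/2$ and $\alpha(e):=\log r(e)$. For $\xi=\xi_k$ the weight of $\g$ is $r(\g)e^{k\cdot d(\g)}$, so $\La(k)=\Phi(\xi_k)$. The weight of $\g$ at $-\alpha-\xi$ equals the weight of $\g^*$ at $\xi$, so $\Phi(\xi)=\Phi(-\alpha-\xi)$. Therefore \eqref{GC} reads
\begin{equation}\label{shift}
\Phi(\xi_k)=\Phi(\xi_k+\eta)\quad\text{for all }k,\qquad\text{where }\eta:=\xi_\D-\alpha.
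\end{equation}
Condition \eqref{entropic} says that $\langle\eta,\g-\g^*\rangle=0$ for all cycles $\g$.

Let $\mathcal O$ be the ring of finite sums $\sum_zc_ze^{\langle\xi,z\rangle}$ with real coefficients and exponents $z\in\cZ^-\cap\bbZ^E$. It is a ring of Laurent polynomials, hence a unique factorization domain. The polynomial $\chi\in\mathcal O[s]$ is monic of degree $|V|$. Its exponents lie in $\{-1,0,1\}^E$, because they are sums of $\g-\g^*$ over vertex--disjoint cycles. Factor $\chi$ into monic irreducible polynomials. By analyticity, one factor $Q$ satisfies $Q(\xi,\Phi(\xi))=0$ for all $\xi$. For each edge $e$, the largest value of $z(e)$ among the exponents is additive under products, and it is nonnegative for a monic polynomial. The same is true of the largest value of $-z(e)$. So the exponents of $Q$ also lie in $\{-1,0,1\}^E$.

The polynomial $Q_\eta(\xi,s):=Q(\xi+\eta,s)$ is monic and irreducible, with the same degree and exponents as $Q$. The resultant of $Q$ and $Q_\eta$ with respect to $s$ is a Sylvester determinant of size at most $2|V|$. It is therefore an element $\sum_zc_ze^{\langle\xi,z\rangle}$ of $\mathcal O$ whose exponents satisfy $\max_e|z(e)|\le2|V|$. By \eqref{shift}, the two polynomials have a common root when $\xi=\xi_k$, so
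\[
\sum_zc_ze^{k\cdot d(z)/2}=0\qquad\text{for all }k\in\bbR^m.
\]
Since there is no resonance of order $4|V|$, the vectors $d(z)$ in this sum are distinct. Hence all $c_z$ vanish and the resultant is zero. By Gauss's lemma and irreducibility, $Q_\eta=Q$.

It follows that $Q(0,\Phi(j\eta))=Q(j\eta,\Phi(j\eta))=0$ for all $j\in\bbZ$. So $\Phi(j\eta)$ takes finitely many values. On the other hand, \eqref{radius} gives
\[
\big(\Phi(j\eta)+\max_xr(x)\big)^{|\g|}\ge r(\g)\,e^{j\langle\eta,\g-\g^*\rangle}.
\]
Letting $j\to\pm\infty$, we get $\langle\eta,\g-\g^*\rangle=0$, as required.

Finally, we have shown that $r\in\cR$ exactly when the linear form $\langle\log r,\cdot\rangle$ on $\cZ^-$ is of the type $z\mapsto\D'\cdot d(z)$ for some $\D'$. These forms make up a space of dimension $\dim U$. This gives the stated codimension.

\subsection{A resonant example}
Let $N\ge4$ and $V=\{1,\dots,N\}$. Take the ring edges $i\to i+1$ (modulo $N$) and the chord $1\to3$, all with increment $+1$. Add the opposite edges, with increment $-1$, and let $e^*=e^{-1}$. An element of $\cZ^-$ carries a net flow $a$ along $1\to2\to3$, a net flow $b$ along the chord, and a net flow $a+b$ along the rest of the ring. Its increment is $2(Na+(N-1)b)$. For integers $a,b$ this vanishes only if $(a,b)$ is an integer multiple of $(N-1,-N)$. So there is no resonance of order $N-1$.

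Fix $u,v>0$ and distinct $\alpha,\beta\in(0,1)$. Set
\[
r(1\to3)=\alpha u,\quad r(1\to2)=(1-\alpha)u,\quad r(3\to1)=\beta v,\quad r(3\to2)=(1-\beta)v.
\]
Give rate $u$ to the other edges with increment $+1$, and rate $v$ to the other edges with increment $-1$. At every vertex $J_t$ increases with total rate $u$ and decreases with total rate $v$. Hence
\[
\La(k)=u(e^k-1)+v(e^{-k}-1),
\]
and the GC symmetry holds with $\D=\log(u/v)$. However, the cycle $\g=(1,3,4,\dots,N,1)$ has $d(\g)=N-1$ and
\[
\log\frac{r(\g)}{r(\g^*)}=(N-1)\D+\log\frac\alpha\beta.
\]
So \eqref{entropic} fails. This completes the proof of Theorem \ref{fixed}. \qed

\begin{Remark}
In this example the cycles of length at least three have the six distinct nonzero increments $\pm1,\pm(N-1),\pm N$, and no two of them are disjoint. These increments satisfy the non--degeneracy conditions of \cite[Section 4]{BC}, under which it is shown there that a symmetric characteristic polynomial forces an entropic current. The example is not entropic, yet its top eigenvalue is symmetric. The possibility raised at the end of that section therefore does occur, already on the four--state network studied in \cite{BC}.
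\end{Remark}

\end{document}
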